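\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bu}{\mathrm{Bu}}
\newcommand{\one}{\overrightarrow{1}}
\DeclareMathOperator{\lc}{lc}

\begin{document}
\title{A short answer to Salter's question on the\\ Burau representation of $B_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 2021, Salter asked whether the image of the Burau representation
fills a certain unitary group modulo its center. In 2024, Lee showed that for
three strands the image has infinite index, by a structure theory of the unitary
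group and a computer search. We give a short, self-contained proof of this
theorem. The counterexample is a reflection built from eleven Eisenstein
integers of norm at most $21$, and every step can be checked by hand.

\medskip
\noindent\textbf{Keywords:} braid group, Burau representation, Eisenstein integers

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:} 20F36, 20C99
\end{abstract}

\section{Introduction}

Let $R:=\Z[t,t^{-1}]$. The \emph{Burau representation}
$\beta:B_3\to\mathrm{GL}(3,R)$ of the \emph{braid group} on three strands is
determined by
\[
\beta(\sigma_1)=\begin{pmatrix}1-t&t&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\beta(\sigma_2)=\begin{pmatrix}1&0&0\\0&1-t&t\\0&1&0\end{pmatrix}.
\]
We write $\Bu$ for its image. The problem of describing the Burau image, for any
number of strands, was raised in 1974 by Birman
\cite[Research Problem 14]{Birman}. In 1984, Squier \cite{Squier} found an
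invariant Hermitian form. For three strands, this means that each $A\in\Bu$
satisfies
\begin{equation}\label{eq:unitary}
\overline{A}JA^T=J,\qquad
J:=\begin{pmatrix}1&-t^{-1}&-t^{-1}\\-t&1&-t^{-1}\\-t&-t&1\end{pmatrix},
\end{equation}
where the bar denotes the substitution $t\mapsto t^{-1}$. In 2021, Salter
\cite{Salter} combined this relation with three more necessary conditions to
define a group $\Gamma\supset\Bu$ (Definition \ref{def:gamma}). Let
$q:\Gamma\to\overline{\Gamma}$ be the quotient by the center $Z(\Gamma)$. Salter
asked whether $q\circ\beta$ is onto, and in 2024 Lee gave the following answer
\cite[Theorem 1.1]{Lee}.

\begin{theorem}[Lee]\label{thm:main}
The image of $q\circ\beta:B_3\to\overline{\Gamma}$ has infinite index. In
particular, $q\circ\beta$ is not surjective.
\end{theorem}

Lee first decomposes $\overline{\Gamma}$ as $F\rtimes\mathrm{PSL}(2,\Z)$. He then
proves that $F$ is free, by determining the structure of a larger group of
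matrices over $\Q[t,t^{-1}]$. Finally, a computer search yields a nontrivial
element of $F$. It is a product of forty rational matrices, and its integrality
is confirmed by direct computation. Lee went on to treat the analogous question
modulo a prime \cite{LeeModp} and, assuming faithfulness, the case of four
strands \cite{LeeB4}. We know of no other proof of Theorem \ref{thm:main}.

The proof in this paper needs neither the structure of $\overline{\Gamma}$ nor a
computer. We identify the reduced Burau module with $\Z[\omega][t,t^{-1}]$, where
$\omega^2+\omega+1=0$, so that each vector has a leading coefficient in
$\Z[\omega]$. Call a vector a \emph{root} if it has the same Hermitian norm as
$(1,-1,0)$. Each root defines a reflection in $\Gamma$ (Lemma
\ref{lem:reflection}). If the leading coefficient of the root is not a unit, then
no positive power of this reflection lies in $Z(\Gamma)\Bu$ (Corollary
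\ref{cor:criterion}). A recurrence of ten steps produces a root with leading
coefficient $1-\omega$ (Lemma \ref{lem:chain}).

Two ingredients come from earlier work. The idea of multiplying rational
similitudes along a chain, so that congruences between neighbors cancel the
denominators, is due to Lee \cite[Section 5]{Lee}. What is new here is a choice of
similitudes for which the cancellation follows from one identity, together with a
short chain. Lemma \ref{lem:orbit} is a standard ping-pong argument on leading
terms, of the kind used in \cite[Theorem 4.9]{Lee}. It is a variant of the fact
that the $q$-rationals of Morier-Genoud and Ovsienko \cite{MO} have monic
numerators and denominators; see \cite{MOV} for their relation to $\beta$. No
result of these papers is assumed below.

Section 2 recalls Salter's group and constructs the reflections. Section 3
establishes the criterion on leading coefficients. Section 4 constructs the root
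and proves Theorem \ref{thm:main}.

\section{Salter's Group and Its Reflections}

Put $v:=(t,t^2,t^3)$ and $\one:=(1,1,1)^T$, and regard $S_3$ as the group of
permutation matrices. The following is \cite[Definition 2.5]{Salter}, in the
conventions of \cite{Lee}.

\begin{definition}\label{def:gamma}
The \emph{target group} is
\[
\Gamma:=\bigl\{A\in\mathrm{GL}(3,R)\;:\;vA=v,\ A\one=\one,\
\overline{A}JA^T=J,\ A|_{t=1}\in S_3\bigr\}.
\]
\end{definition}

Matrices act on row vectors from the right. The relation \eqref{eq:unitary} says
that $A$ preserves the Hermitian form $\langle x,y\rangle:=\overline{x}Jy^T$. The
group $\Gamma$ also preserves the submodule
\[
M:=\{x\in R^3: x\one=0\}=Re_1\oplus Re_2,\qquad e_1:=(1,-1,0),\quad e_2:=(0,1,-1).
\]
To a vector $r=fe_1+ge_2\in M$ we attach the column
\[
u_r:=\bigl(t\overline{f},\ t\overline{g}-\overline{f},\ -\overline{g}\bigr)^T.
\]
Since $e_1J=(1+t^{-1})(t,-1,0)$ and $e_2J=(1+t^{-1})(0,t,-1)$, we have
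\begin{equation}\label{eq:pairing}
\langle r,x\rangle=(1+t^{-1})\,xu_r\qquad\text{for every row vector }x.
\end{equation}

\begin{definition}
A vector $r\in M$ is a \emph{root} if $\langle r,r\rangle=(1+t)(1+t^{-1})$, or
equivalently $ru_r=1+t$. The \emph{reflection} in a root $r$ is the $3\times3$
matrix $A_r:=I-u_rr$.
\end{definition}

For example, $e_1$ and $e_2$ are roots, and $A_{e_i}=\beta(\sigma_i)$. Thus the
next lemma also shows that $\Bu\subset\Gamma$.

\begin{lemma}\label{lem:reflection}
For every root $r$, we have $A_r\in\Gamma$.
\end{lemma}

\begin{proof}
The entries of $A_r$ lie in $R$. We have $rA_r=-tr$, and by \eqref{eq:pairing} the
matrix $A_r$ fixes each vector orthogonal to $r$. As $\langle r,r\rangle\neq0$,
the space $\Q(t)^3$ is the orthogonal direct sum of $\Q(t)r$ and $r^\perp$. Hence
$A_r$ preserves the form and has determinant $-t$, a unit of $R$. From $vu_r=0$
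and $r\one=0$ we get $vA_r=v$ and $A_r\one=\one$.

Finally, put $\alpha:=r|_{t=1}\in\Z^3$. Then $u_r|_{t=1}=\alpha^T$, so
$\alpha\alpha^T=2$. The entries of $\alpha$ add up to zero, so they are $1,-1,0$
in some order. Therefore $A_r|_{t=1}=I-\alpha^T\alpha$ is a transposition.
\end{proof}

\section{Leading Coefficients in the Burau Image}

For $z=a+b\omega\in\Z[\omega]$, write $z^*$ for the complex conjugate and
$N(z):=zz^*=a^2-ab+b^2$ for the norm. From now on, we identify $M$ with the ring
$R[\omega]=\Z[\omega][t,t^{-1}]$ by
\[
fe_1+ge_2=f+g\omega\qquad(f,g\in R).
\]
Define an $R$-linear map $S:M\to M$ by
\[
S(f+g\omega):=g+tf\omega.
\]
It satisfies $S^2=t$, and it does not commute with multiplication by $\omega$. Let
$G$ be the group of automorphisms of $M$ generated by $S$ and the multiplications
by $-1$, $t$ and $\omega$.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[\rm(a)] Every matrix in $Z(\Gamma)\Bu$ acts on $M$ as an element of $G$.
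\item[\rm(b)] For $x\in M$ and $z\in\Z[\omega]$, we have
$\langle S(x),S(x)\rangle=\langle x,x\rangle$ and
$\langle zx,zx\rangle=N(z)\langle x,x\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $\beta(\sigma_1)$ sends $e_1,e_2$ to $-te_1,\ e_1+e_2$, and
$\beta(\sigma_2)$ sends them to $e_1+te_2,\ -te_2$. It follows that for $x\in M$,
\begin{equation}\label{eq:generators}
x\,\beta(\sigma_2\sigma_1)=t\omega x,\qquad
x\,\beta(\sigma_1\sigma_2\sigma_1)=-tS(x).
\end{equation}
These two braids generate $B_3$, which settles the case of $\Bu$. A matrix in
$Z(\Gamma)$ commutes with $\beta(\sigma_2\sigma_1)$, so it acts on $M$ as an
$R[\omega]$-linear automorphism. This is multiplication by a unit of
$\Z[\omega][t,t^{-1}]$, and every such unit has the form $\pm\omega^jt^m$.

(b) By \eqref{eq:generators}, both $S$ and multiplication by $\omega$ preserve the
form. Hence
\[
\langle x,\omega x\rangle+\langle\omega x,x\rangle
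=\langle x,\omega x\rangle+\langle x,\omega^2x\rangle=-\langle x,x\rangle,
\]
and expanding $\langle ax+b\omega x,\,ax+b\omega x\rangle$ gives
$(a^2-ab+b^2)\langle x,x\rangle$.
\end{proof}

For a nonzero $x\in M$, let $\lc(x)\in\Z[\omega]$ be the \emph{leading
coefficient}, that is, the coefficient of the highest power of $t$ in $x$. It is
multiplicative. The definition of $S$ gives the rule
\begin{equation}\label{eq:rule}
\lc(x)=a+b\omega\ \text{ with }a\neq0\quad\Longrightarrow\quad\lc(S(x))=a\omega.
\end{equation}

\begin{lemma}\label{lem:orbit}
If $x$ lies in the $G$-orbit of $1$, then $\lc(x)$ is a unit of $\Z[\omega]$.
\end{lemma}

\begin{proof}
Up to a factor $\pm t^m$, we can write
\[
x=\omega^{j_n}S\,\omega^{j_{n-1}}S\cdots\omega^{j_1}S(\omega^{j_0}),
\qquad j_0,\dots,j_n\in\{0,1,2\}.
\]
Take $n$ minimal. If $n=0$, there is nothing to prove. Otherwise $j_0\neq1$ because
$S(\omega)=1$, and $j_1,\dots,j_{n-1}\neq0$ because $S^2=t$. So the first $S$ is
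applied to a vector whose leading coefficient lies in the set
$P:=\{\pm1,\pm\omega^2\}$. Since $\omega^2=-1-\omega$, the rule \eqref{eq:rule}
shows that $S$ takes any such vector to one with leading coefficient $\pm\omega$.
Multiplication by $\omega$ or $\omega^2$ brings this coefficient back into $P$. By
induction, $\lc(x)=\pm\omega^{j_n+1}$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $r$ be a root such that $\lc(r)$ is not a unit. Then
$A_r^k\notin Z(\Gamma)\Bu$ for every $k\ge1$.
\end{corollary}

\begin{proof}
Suppose that the subgroup $Z(\Gamma)\Bu$ contains $A_r^k$ for some $k\geq1$, and
hence for arbitrarily large $k$. Since $ru_r\neq0$, there is
$e\in\{e_1,e_2\}=\{1,\omega\}$ with $eu_r\neq0$. From $rA_r=-tr$ we obtain
\[
eA_r^k=e-\bigl(1-t+\dots+(-t)^{k-1}\bigr)(eu_r)\,r.
\]
For large $k$, the second term has positive degree in $t$. Then $\lc(eA_r^k)$ is a
multiple of $\lc(r)$, so it is not a unit. But $eA_r^k$ lies in the $G$-orbit of
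$1$ by Lemma \ref{lem:model} (a), which contradicts Lemma \ref{lem:orbit}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Consider the following Eisenstein integers $z_i=a_i+b_i\omega$, with norms
$n_i:=N(z_i)$.
\[
\begin{array}{c|rrrrrrrrrrr}
i   & 0 & 1  & 2 & 3  & 4  & 5  & 6  & 7  & 8 & 9  & 10\\ \hline
a_i & 1 & -1 & 1 & -3 & -5 & 4  & -2 & 3  & 3 & -1 & 0\\
b_i & 0 & 1  & 3 & -4 & -2 & -1 & -5 & 4  & 1 & 1  & 1\\ \hline
n_i & 1 & 3  & 7 & 13 & 19 & 21 & 19 & 13 & 7 & 3  & 1
\end{array}
\]
The table has two properties. First, consecutive norms are coprime. Second, each
inner norm is the determinant of the two neighboring columns:
\[
a_{i-1}b_{i+1}-b_{i-1}a_{i+1}=n_i\qquad(1\le i\le9).
\]
Indeed, the nine determinants are
\[
3-0,\ \ 4+3,\ \ -2+15,\ \ 3+16,\ \ 25-4,\ \ 16+3,\ \ -2+15,\ \ 3+4,\ \ 3-0.
\]
The $\omega$-coordinate of $(a+b\omega)^*(a'+b'\omega)$ is $ab'-ba'$. So the second
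property says that there are integers $c_i$ with
\begin{equation}\label{eq:chain}
z_{i-1}^*z_{i+1}=c_i+n_i\omega\qquad(1\le i\le9).
\end{equation}

Extend $S$, $\lc$ and the Hermitian form to $M\otimes\Q=\Q(\omega)[t,t^{-1}]$, where
Lemma \ref{lem:model} (b) and the rule \eqref{eq:rule} remain valid. Define
$r_0,\dots,r_{10}\in M\otimes\Q$ by
\begin{equation}\label{eq:recurrence}
r_0:=1,\qquad z_{i-1}r_i=S(z_ir_{i-1})\qquad(1\le i\le10).
\end{equation}

\begin{lemma}\label{lem:chain}
For $1\le i\le10$, we have
\begin{enumerate}
\item[\rm(a)] $r_i\in M$,
\item[\rm(b)] $\langle r_i,r_i\rangle=n_i\,(1+t)(1+t^{-1})$,
\item[\rm(c)] $\lc(r_i)=(-1)^i\omega z_{i-1}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vectors $r_0=1$ and $r_1=1-t\omega$ lie in $M$. Suppose that
$r_{i-1},r_i\in M$, where $1\le i\le9$. By \eqref{eq:recurrence},
\[
n_ir_{i+1}=z_i^*S(z_{i+1}r_i)\in M.
\]
On the other hand, multiplying \eqref{eq:recurrence} by \eqref{eq:chain} gives
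\[
n_{i-1}z_{i+1}r_i=(c_i+n_i\omega)\,S(z_ir_{i-1}).
\]
Apply $S$ to both sides, and divide by $z_i$. Since $S(z_{i+1}r_i)=z_ir_{i+1}$,
$S^2=t$ and $n_i/z_i=z_i^*$, we obtain
\[
n_{i-1}r_{i+1}=c_it\,r_{i-1}+z_i^*S\bigl(\omega S(z_ir_{i-1})\bigr)\in M.
\]
As $n_{i-1}$ and $n_i$ are coprime, $r_{i+1}\in M$.

(b) By \eqref{eq:recurrence} and Lemma \ref{lem:model} (b), we have
$n_{i-1}\langle r_i,r_i\rangle=n_i\langle r_{i-1},r_{i-1}\rangle$. The claim follows
because $n_0=1$ and $r_0=e_1$ is a root.

(c) This holds for $r_1=1-t\omega$. If it holds for $r_i$, where $1\le i\le9$, then
\eqref{eq:chain} gives
\[
\lc(z_{i+1}r_i)=(-1)^i\omega(c_i+n_i\omega)
=(-1)^{i+1}\bigl(n_i+(n_i-c_i)\omega\bigr).
\]
By \eqref{eq:rule}, we get $\lc(z_ir_{i+1})=(-1)^{i+1}n_i\omega$. Dividing by $z_i$
proves the claim for $r_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r:=r_{10}$. Since $n_{10}=1$, Lemma \ref{lem:chain} shows that $r$ is a root.
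Its leading coefficient $\omega z_9^*=1-\omega$ has norm $3$, so it is not a unit.
By Lemma \ref{lem:reflection} and Corollary \ref{cor:criterion}, the matrices
$A_r^k$ for $k\ge0$ belong to $\Gamma$ and lie in pairwise distinct cosets of
$Z(\Gamma)\Bu$. Therefore
\[
\bigl[\,\overline{\Gamma}:q\circ\beta(B_3)\bigr]
=\bigl[\,\Gamma:Z(\Gamma)\Bu\bigr]=\infty.\qedhere
\]
\end{proof}

\begin{remark}
The proof never expands $r$, but the result is small enough to display. The
recurrence gives $r=f+g\omega=(f,\,g-f,\,-g)$ with
\begin{align*}
f&=-2+3t-3t^2+t^3+2t^4-5t^5+7t^6-7t^7+5t^8-3t^9+t^{10},\\
g&=-1+t-t^3+2t^4-2t^5+t^6-t^8+t^9-t^{10}.
\end{align*}
The counterexample is the matrix $A_r=I-u_rr$. A reader who prefers one polynomial
multiplication to Lemma \ref{lem:chain} may instead verify the identity
$ru_r=1+t$, which reads
\[
(1+t)(f\overline{f}+g\overline{g})-\overline{f}g-tf\overline{g}=1+t.
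\]
\end{remark}

\begin{remark}
We explain how the table arises. Taking norms in \eqref{eq:chain} gives
$n_i^2\le\frac43\,n_{i-1}n_{i+1}$. Thus the norms can rise and then return to $1$
only through a very flat peak, such as $19,21,19$. This peak occurs because
$5+2\omega$ and $2+5\omega$ have norm $19$, while their determinant $21$ is itself
a norm. From the peak, \eqref{eq:chain} can be solved with decreasing norms down
to $z_0$. The other half of the table is the mirror image: up to sign, $z_{10-i}$
equals $z_i$ for odd $i$, and is $z_i$ with its two coordinates exchanged for even
$i$.
\end{remark}

\end{document}
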